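\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Is}{I_{\mathrm{start}}}
\newcommand{\Ig}{I_{\mathrm{goal}}}

\title{One gadget makes independent set reconfiguration\\
hard at treewidth four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Independent Set Reconfiguration}, tokens on pairwise
nonadjacent vertices must be brought to a prescribed position, by single
slides or by single jumps, without ever becoming adjacent. Abbas, Hamieh,
Mouawad, and Slim showed that both versions are NP-hard at treewidth
four. We give a short, self-contained proof of their theorem. It is a
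direct reduction from \textsc{3-Colouring}, it treats both move rules at
once, and it is built from copies of a single gadget.

\smallskip
\noindent\textbf{Keywords.} Reconfiguration, independent sets, treewidth,
height functions, NP-hardness.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let a token run around a triangle. After three steps, nothing shows that
it has moved. Now match the triangle to a second one, which has its own
token, and require the two tokens to stay nonadjacent. Both can still run,
but neither can lap the other. A long row of such triangles, held fixed at
one end, therefore remembers how many turns were made at the other end.
How hard can a puzzle made of these counters be?

An instance of \textsc{Independent Set Reconfiguration} (ISR) is a graph
with two independent sets \(\Is\) and \(\Ig\) of the same size, viewed as
placements of identical tokens. The question is whether moves of single
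tokens lead from the first to the second through independent sets.
\emph{Token sliding} allows a move to a neighbouring vertex, and
\emph{token jumping} allows a move to any empty vertex.

Both versions are easy on trees~\cite{demaine,kaminski}, while Wrochna
showed that both are PSPACE-complete once the treewidth reaches a large
enough constant~\cite{wrochna}. Abbas, Hamieh, Mouawad, and
Slim~\cite{abbas} obtained hardness at a small explicit width. Our purpose
is to give a simpler proof of their result.

\begin{theorem}[Abbas et al.~\cite{abbas}]\label{thm:main}
Under token sliding and under token jumping, ISR is NP-hard on graphs of
treewidth exactly four, even when \(\Is\) and \(\Ig\) are maximum
independent sets and a tree decomposition of width four is supplied.
\end{theorem}

The only hardness result we assume is that deciding whether a graph has a
proper 3-colouring is NP-complete~\cite{gjs}.

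\paragraph{Idea of the proof.}
The \emph{height} of a triangle records how far its token has travelled.
Our gadget, the \emph{filter}, keeps a vertex \(u\) empty whenever the
height of a triangle \(T\) belongs to a prescribed set of multiples of
three. It contains a row of triangles, starting at \(T\), along which the
height grows in steps of zero or one. If \(u\) is occupied and the height
of \(T\) is a multiple of three, the height must grow somewhere. We arrange
that the first increase can occur in place \(j\) only if \(T\) is at the
\(j\)th permitted height.

The reduction has one \emph{clock} triangle, which must travel from height
\(0\) to height \(D\), and two families of \emph{dial} triangles. Filters
let the dials turn freely at the two ends of this journey. In between,
each dial stays zero, one, or two turns ahead of the clock, and this
offset is a colour. Further filters let one family block a vertex \(r\)
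and the other block a vertex \(w\). The edge \(rw\) carries a token, so the
two families must never block at the same time. We choose the blocking
heights so that this says that the colouring is proper.

\paragraph{Related work.}
The framework comes from Abbas et al.~\cite{abbas}. From them we take the
shared clock and the edge \(rw\), the storage of a value as a number of
extra turns, and the analysis of one passage of the clock. We also use
their devices of freezing a path of triangles with one vertex and of
forbidding three simultaneous tokens with an auxiliary triangle, and their
bags for a path of triangles. We use none of their lemmas without proof.
Heights are a standard tool for recolouring
3-colourings~\cite{cereceda,johnson}, and Lemma~\ref{lem:profiles} is a
version of a familiar argument from that setting. Wrochna~\cite{wrochna}
already used maximum independent sets to make the two rules coincide.

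What is new here is the filter, with its choice of a first increase, and
the symmetric use of \(r\) and \(w\). They replace the interval gadget, the
five-cycle gadget and its tables, the chain of five-cycles, the
excluded-height gadget, the clause gadget, and the final copy
of~\cite{abbas}. The price is a graph of cubic rather than quadratic size.

Two later preprints give stronger conclusions. Mouawad and
Siebertz~\cite{mobile} prove that token sliding is PSPACE-complete on
outerplanar graphs. They use two successive reductions, starting from
Wrochna's word problem and passing through a new constraint logic, and
their theorem does not cover jumping. The preprint~\cite{small} announces
PSPACE-completeness for sliding at treewidth two and for jumping at
treewidth three, and a polynomial-time algorithm for jumping at treewidth
two. We had access only to its abstract, so we cannot compare its proofs
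with ours.

\section{Preliminaries}\label{sec:preliminaries}

A \emph{tree decomposition} places sets of vertices, the \emph{bags}, on
the nodes of a tree so that each edge lies in a bag and the bags containing
a given vertex form a nonempty subtree. A graph has \emph{treewidth} at
most four if bags of size five suffice. Treewidth does not increase when we
take a minor, and \(K_5\) has treewidth four.

Our graph will be partitioned into cliques, with one token in each. Such an
independent set is maximum, and no token can ever jump to a different
clique. Every jump is thus a slide, and from now on we need not
distinguish the two rules.

\paragraph{Columns and heights.}
A \emph{column} \(X\) is either a triangle \(\{x_0,x_1,x_2\}\), with
subscripts modulo three, or a single vertex \(x_1\), called an
\emph{anchor}. Its \emph{index} is the subscript of its occupied vertex.
Its \emph{height} \(h(X)\) is an integer congruent to the index. We specify
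the initial height. Afterwards a slide from \(x_i\) to \(x_{i+1}\) adds
one, and the reverse slide subtracts one. An anchor always has height one.

\paragraph{Trees of columns.}
A \emph{link} \(X\to Y\) from a column to a triangle consists of the edges
\(x_0y_2\), \(x_1y_0\), \(x_2y_1\), or just \(x_1y_0\) if \(X\) is an
anchor. It forbids exactly the placements with
\(h(Y)-h(X)\equiv2\pmod3\). A slide changes this difference by at most one.
Hence the condition
\begin{equation}\label{eq:link}
  h(Y)-h(X)\in\{0,1\}
\end{equation}
holds forever if it holds initially.

A \emph{tree of columns} is a set of disjoint columns, including an anchor,
whose links form a tree when their directions are ignored. A \emph{profile}
assigns integer heights to its columns so that anchors have height one and
every link satisfies~\eqref{eq:link}. Read modulo three, a profile is an
independent set.

\begin{lemma}\label{lem:profiles}
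Let \(g\) and \(g'\) be profiles of a tree of columns.
\begin{enumerate}
\item If \(g\equiv g'\pmod 3\), then \(g=g'\).
\item Slides can change \(g\) into \(g'\) without moving the token of any
column on which they agree.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Across each link, the differences of \(g\) and \(g'\) are congruent and
lie in \(\{0,1\}\), so they are equal. Thus \(g-g'\) is constant, and it is
zero at an anchor.

(2) Suppose \(g\ne g'\). Slides are reversible, so we may assume that
\(U=\{X:g(X)<g'(X)\}\) is nonempty. In \(g\), each link \(X\to Y\) prevents
exactly one of its ends from rising by one. It \emph{holds} \(X\) if
\(g(Y)=g(X)\), and it \emph{holds} \(Y\) if \(g(Y)=g(X)+1\). If the held
end lies in \(U\), so does the other end, because respectively
\[
  g(Y)=g(X)<g'(X)\le g'(Y)
  \qquad\text{or}\qquad
  g(X)=g(Y)-1<g'(Y)-1\le g'(X).
\]
In a tree, fewer than \(|U|\) links have both ends in \(U\). So some column
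of \(U\) is held by no link, and it is not an anchor. Raise it by one and
use induction on \(\sum_X|g(X)-g'(X)|\).
\end{proof}

\section{The core gadget}\label{sec:filter}

Fix a positive multiple \(L\) of three. Let \(T\) be a triangular column,
\(u\) a vertex outside it, and \(F\subseteq\{3,6,\ldots,L\}\). Write
\(0=z_1<\cdots<z_m\) for the multiples of three in \([0,L]\setminus F\).
The \emph{filter on \((T,u)\) excluding \(F\)} is built as follows; see
Figure~\ref{fig:filter}.
\begin{itemize}
\item Add a \emph{spine} of triangles \(T\to P_1\to\cdots\to P_m\). Join
\(u\) to the vertex of subscript zero in \(P_m\).
\item For each \(j\in\{1,\ldots,m\}\), add a \emph{tail}
\(Y_{j,1}\to\cdots\to Y_{j,L+1}=P_j\), where \(Y_{j,1}\) is an anchor and
the other columns are triangles.
\item For each \(j\), add a triangle \(\{a_j,b_j,c_j\}\), called a
\emph{switch}. Join \(a_j\) to \(u\), and \(b_j\) to the vertex of
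subscript one in \(P_j\). For \(1\le i\le L+1\), join \(c_j\) to all
vertices of \(Y_{j,i}\) except the one of subscript \(\min(i,z_j+1)\)
modulo three.
\end{itemize}
All vertices outside \(T\cup\{u\}\) are new and will receive no other
edges. Each column and each switch holds one token. The spine and the tails
form a tree of columns.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[font=\small,>=stealth,y=.9cm,
  col/.style={draw,rounded corners=2pt,fill=white,
              minimum width=8mm,minimum height=5.5mm},
  vertex/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6mm},
  token/.style={vertex,fill=black,text=white}]
  \node[col] (P0) at (0,0) {\(T\)};
  \foreach \n/\x in {1/2.2,2/4.4,3/9.6}{
    \node[col] (P\n) at (\x,0) {\(P_{\n}\)};
    \node[col] (Y\n) at (\x,-1.1) {};
    \node[inner sep=3pt] (M\n) at (\x,-2.05) {\(\cdots\)};
    \node[col] (Z\n) at (\x,-3) {};
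    \node[circle,fill,inner sep=2pt] (O\n) at (\x,-3.9) {};
    \draw[->] (O\n)--(Z\n);
    \draw[->] (Z\n)--(M\n);
    \draw[->] (M\n)--(Y\n);
    \draw[->] (Y\n)--(P\n);
  }
  \draw[->] (P0)--(P1);
  \draw[->] (P1)--(P2);
  \draw[->] (P2)--(P3);
  \foreach \x/\lab in {0/3,2.2/3,4.4/4,9.6/5}{
    \node at (\x,.62) {\(\lab\)};
  }
  \node[token]  (u) at (7.8,1.1)  {\(u\)};
  \node[vertex] (a) at (7.8,-1.6) {\(a_2\)};
  \node[vertex] (b) at (6.5,-.9)  {\(b_2\)};
  \node[token]  (c) at (6.5,-2.3) {\(c_2\)};
  \draw (a)--(b) (b)--(c) (c)--(a) (u)--(a) (u)--(P3) (b)--(P2);
  \draw[densely dashed] (c)--(P2) (c)--(Y2) (c)--(Z2);
\end{tikzpicture}
\caption{The filter for \(L=9\) and \(F=\{6\}\), so that
\((z_1,z_2,z_3)=(0,3,9)\). Boxes are triangular columns, dots are anchors,
and arrows are links. Only the second switch is drawn. Its dashed edges
freeze the second tail. The numbers are the heights in the standard
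position for \(t=3\).}\label{fig:filter}
\end{figure}

\paragraph{Standard positions.}
For \(0\le t\le L\), the \emph{standard position for \(t\)} has \(h(T)=t\)
and
\[
 \bigl(h(P_1),\ldots,h(P_m)\bigr)=
 \begin{cases}
  (t,\ldots,t,\ t+1,\ t+2,\ldots,t+2)
     &\text{if \(t=z_j\), with \(t+1\) in place \(j\)},\\
  (t+1,\ldots,t+1)&\text{if }t\equiv1\pmod 3,\\
  (t,\ldots,t)&\text{if }t\equiv2\pmod 3\text{ or }t\in F.
 \end{cases}
\]
These heights lie in \([1,L+1]\), since \(0=z_1\) and either \(L=z_m\) or
\(L\in F\). We can therefore complete them to a profile by setting
\begin{equation}\label{eq:tail}
  h(Y_{j,i})=\min\bigl(i,h(P_j)\bigr).
\end{equation}
Put the token of switch \(j\) on \(c_j\) if \(t=z_j\), and on \(b_j\)
otherwise.

\begin{observation}\label{obs:standard}
Every standard position is independent. If \(t\notin F\), the standard
position for \(t\) leaves all neighbours of \(u\) in the filter empty.
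\end{observation}
\begin{proof}
If \(t\ne z_j\), then \(P_j\) has index zero or two and does not block
\(b_j\). If \(t=z_j\), then by~\eqref{eq:tail} tail \(j\) avoids the
neighbours of \(c_j\). No \(a_j\) is occupied, and \(P_m\) has index zero
only when \(t\in F\).
\end{proof}

\begin{lemma}\label{lem:sound}
Throughout any sequence of slides starting in a standard position,
\(0\le h(T)\le L+1\), and \(h(T)\notin F\) whenever \(u\) is occupied.
\end{lemma}
\begin{proof}
By~\eqref{eq:link}, the first tail gives \(1\le h(P_1)\le L+1\), and the
link \(T\to P_1\) gives the bounds on \(h(T)\).

Suppose that \(u\) is occupied and \(h(T)\) is a multiple of three. Then
\(P_m\) does not have index zero, so there is a first \(j\) with
\(h(P_j)\ne h(T)\). By~\eqref{eq:link}, \(h(P_j)=h(T)+1\). Now \(a_j\) and
\(b_j\) are both blocked, so \(c_j\) is occupied. Tail \(j\) therefore
agrees modulo three with the profile \(i\mapsto\min(i,z_j+1)\).
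Lemma~\ref{lem:profiles}(1) gives \(h(P_j)=z_j+1\), that is,
\(h(T)=z_j\notin F\).
\end{proof}

\begin{lemma}\label{lem:move}
Let \(0\le t<L\). If \(u\) is empty or \(t\equiv1\pmod3\), the filter can
pass between the standard positions for \(t\) and \(t+1\), in either
direction, with exactly one slide in \(T\).
\end{lemma}
\begin{proof}
If \(t\equiv1\pmod3\), the two positions differ only in \(T\). If \(u\) is
empty, slide the token of each switch \(j\) to \(a_j\). Only the links now
restrict the columns. Giving every \(P_j\) height \(t+1\) and the tails the
heights~\eqref{eq:tail} yields a profile both for \(h(T)=t\) and for
\(h(T)=t+1\). By Lemma~\ref{lem:profiles}(2), we can reach these heights
with \(T\) fixed, slide in \(T\), and go on to the new standard profile
with \(T\) fixed. Then slide the switch tokens to their standard places.
\end{proof}

\section{The construction from 3-Colouring}\label{sec:construction}

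Let \(H\) be a graph with vertices \(1,\ldots,n\), where \(n\ge1\). Form
the triples \((i,i,d)\) for all vertices \(i\) and all
\(d\in\{-2,-1,1,2\}\), and one triple \((i,j,0)\) for each edge \(ij\).
Number them \((i_p,j_p,d_p)\), for \(1\le p\le s\). Put \(D=15(s+1)\), and
use \(L=D+6\) in every filter.

\subsection{The graph}

The graph \(G\) has a triangular column \(Q=\{q_0,q_1,q_2\}\), the
\emph{clock}, and an edge \(rw\). It also has \(2n\) triangular columns
called \emph{dials}, divided into two \emph{sides}. The side
\(A_1,\ldots,A_n\) has \emph{gate} \(r\), and the side \(B_1,\ldots,B_n\)
has gate \(w\). Define
\[
  F(A_i)=\{15p+3d_p:i_p=i\},\qquad F(B_j)=\{15p:j_p=j\}.
\]
These sets consist of multiples of three in \([9,D-9]\). For each dial
\(V=\{v_0,v_1,v_2\}\), with gate \(e\), add
\begin{enumerate}
\item the edges \(q_1v_0\) and \(q_2v_1\);
\item a filter on \((Q,v_2)\) excluding \(\{3,6,\ldots,D-3\}\);
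\item a filter on \((V,e)\) excluding \(F(V)\).
\end{enumerate}
The first two items imitate a link \(Q\to V\) whose edge \(q_0v_2\)
disappears at clock heights \(0\) and \(D\). This completes \(G\). It has
\(4n\) filters, each of size \(O(s^2)\).

\paragraph{How the construction encodes a colouring.}
Suppose each dial \(V\) is given an \emph{offset}
\(\delta(V)\in\{0,1,2\}\). A side is \emph{clear at time \(t\)} if
\(t+3\delta(V)\notin F(V)\) for all its dials \(V\). Both sides are clear
unless \(t\) is a multiple of three in \([3,D-9]\).

\begin{lemma}\label{lem:offsets}
The graph \(H\) is 3-colourable if and only if there are offsets for which
at least one side is clear at every integer time.
\end{lemma}
\begin{proof}
Neither side is clear at time \(t\) exactly when, for some \(p\) and
\(p'\),
\[
  t=15p+3d_p-3\delta(A_{i_p})=15p'-3\delta(B_{j_{p'}}).
\]
The second equality reads
\(5(p-p')=\delta(A_{i_p})-\delta(B_{j_{p'}})-d_p\). Its right-hand side has
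absolute value at most four, which forces \(p=p'\). So no such time exists
if and only if
\[
  \delta(A_{i_p})-\delta(B_{j_p})\ne d_p\qquad\text{for every }p.
\]
For the triples \((i,i,d)\), this says that \(\delta(A_i)=\delta(B_i)\).
For the remaining triples, it then says that these common values colour
\(H\) properly.
\end{proof}

\subsection{The initial and target configurations}

In \(\Is\), the clock and all dials have height \(0\), every filter is in
its standard position for \(0\), and \(r\) is occupied. This also fixes all
initial heights. Define \(\Ig\) in the same way with \(D\) in place of
\(0\). No filter excludes \(0\) or \(D\), and \(q_1,q_2\) are empty, so both
sets are independent by Observation~\ref{obs:standard}. The columns, the
switches, and the edge \(rw\) partition \(G\) into cliques, and both sets
meet every clique. As explained in Section~\ref{sec:preliminaries}, they
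are maximum and the two move rules coincide.

\section{From a colouring to a reconfiguration sequence}\label{sec:forward}

\begin{lemma}\label{lem:forward}
If \(H\) is 3-colourable, then slides lead from \(\Is\) to \(\Ig\).
\end{lemma}
\begin{proof}
We use three operations. Each begins and ends with every filter in standard
position.

\emph{Choosing a gate.} If \(h(V)\notin F(V)\) for every dial \(V\) of a
side, the token on \(rw\) can move to the gate of that side, by
Observation~\ref{obs:standard}.

\emph{Turning a dial.} A dial \(V\) whose gate is empty can take one step
within \([0,L]\), provided that \(h(Q)\in\{0,D\}\) or that
\(h(V)-h(Q)\not\equiv2\pmod3\) afterwards. Indeed, Lemma~\ref{lem:move}
handles the filter excluding \(F(V)\). The proviso ensures that the edges
\(q_1v_0,q_2v_1\) cause no conflict. It also ensures that \(v_2\) is entered
only when the filter on \((Q,v_2)\) does not exclude \(h(Q)\), so that
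Observation~\ref{obs:standard} applies.

\emph{Advancing the clock.} If \(h(Q)=t\) with \(0\le t<D\), and all dials
have height congruent to \(t+1\), the clock can advance. Afterwards it has
the same index as every dial, so the edges \(q_1v_0,q_2v_1\) cause no
conflict. The vertices \(v_2\) are empty unless \(t\equiv1\pmod3\), so
Lemma~\ref{lem:move} applies to every filter on \(Q\). Run each of these
filters up to its slide in \(Q\), make that slide once, and let each
finish.

\smallskip
Now take offsets from Lemma~\ref{lem:offsets}. With the clock at \(0\),
raise each \(B_i\) to \(3\delta(B_i)\), choose the gate \(w\), and raise
each \(A_i\) to \(3\delta(A_i)\).

Suppose that \(h(Q)=t<D\) and \(h(V)=t+3\delta(V)\) for every dial. One of
\(t,t+1\) is not a multiple of three, so both sides are clear at that time.
At the other time, at least one side is clear. We can thus order the sides
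so that the first is clear at \(t\) and the second at \(t+1\). Choose the
gate of the first side and raise each dial of the second by one. Choose the
gate of the second side and raise each dial of the first by one. Then
advance the clock.

Repeat until \(h(Q)=D\). No height of \(D\) or more is excluded. Choose
\(w\), lower each \(A_i\) to \(D\), choose \(r\), and lower each \(B_i\) to
\(D\). The result is \(\Ig\).
\end{proof}

\section{From a reconfiguration sequence to a colouring}\label{sec:backward}

\begin{lemma}\label{lem:backward}
If \(\Ig\) is reachable from \(\Is\), then \(H\) is 3-colourable.
\end{lemma}
\begin{proof}
At the end of the sequence, the columns of any filter on \(Q\) have the
indices of the standard position for \(D\). Hence \(h(Q)=D\) there, by
Lemma~\ref{lem:profiles}(1). Let the \emph{passage} consist of the
configurations strictly between the first one with \(h(Q)=D\) and the last
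earlier one with \(h(Q)=0\). During the passage, \(h(Q)\) goes from \(1\)
to \(D-1\) and stays between these values.

\emph{Each dial has a fixed offset.} During the passage,
\(h(V)-h(Q)\not\equiv2\pmod3\) for every dial \(V\). Indeed, \(q_1v_0\) and
\(q_2v_1\) are edges, and Lemma~\ref{lem:sound} for the filter on
\((Q,v_2)\) prevents \(q_0\) and \(v_2\) from being occupied together. The
difference changes by at most one per slide, so there is an integer
\(\delta(V)\) with
\begin{equation}\label{eq:offset}
  h(V)-h(Q)\in\{3\delta(V),\,3\delta(V)+1\}
\end{equation}
throughout the passage. Lemma~\ref{lem:sound} also gives
\(0\le h(V)\le D+7\). At \(h(Q)=1\) this implies \(3\delta(V)+2\ge0\), and
at \(h(Q)=D-1\) it implies \(3\delta(V)\le8\). Thus
\(\delta(V)\in\{0,1,2\}\).

\emph{Some side is always clear.} Let \(2\le t\le D-1\). Some slide within
the passage takes the clock from \(t-1\) to \(t\). Since~\eqref{eq:offset}
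holds both before and after it, every dial has height \(t+3\delta(V)\) at
that moment. One of the two gates is occupied, and by Lemma~\ref{lem:sound}
its side is clear at time \(t\). At all other times both sides are clear.
Lemma~\ref{lem:offsets} now gives a 3-colouring.
\end{proof}

\section{The tree decomposition}\label{sec:width}

We glue decompositions of two subgraphs by joining two bags, one from each,
that both contain all common vertices. This gives a decomposition of the
union.

\begin{lemma}\label{lem:width}
The graph \(G\) has treewidth exactly four.
\end{lemma}
\begin{proof}
\emph{Links.} For columns \(X,Y\) and a further vertex \(e\), take the path
of bags
\begin{equation}\label{eq:bags}
 \{e,x_0,x_1,x_2,y_2\},\qquad
 \{e,x_1,x_2,y_2,y_0\},\qquad
 \{e,x_2,y_2,y_0,y_1\},
\end{equation}
omitting \(x_0,x_2\) if \(X\) is an anchor. It covers both columns, the
link \(X\to Y\), and any edges from \(e\) to these columns. Its end bags
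contain \(X\cup\{e\}\) and \(Y\cup\{e\}\), so such paths can be glued along
consecutive links.

\emph{Filters.} Decompose the spine in this way with \(e=u\). For each
\(j\), attach the bag \(P_j\cup\{u,c_j\}\) to a bag containing
\(P_j\cup\{u\}\). To the new bag attach tail \(j\), decomposed with
\(e=c_j\), and a leaf consisting of \(u,a_j,b_j,c_j\) and the neighbour of
\(b_j\) in \(P_j\). This decomposes the filter, and the first bag of the
spine contains \(T\cup\{u\}\).

\emph{The whole graph.} Start with the bag \(Q\cup\{r,w\}\). For each dial
\(V\) with gate \(e\), attach the path~\eqref{eq:bags} for \(X=Q\) and
\(Y=V\) by its first bag. That bag contains \(Q\cup\{v_2\}\), and the last
one contains \(V\cup\{e\}\). Glue the two filters of \(V\) at these two
bags. No bag has more than five vertices.

\emph{The width is not smaller.} In a filter on \((Q,v_2)\), take the three
single vertices of \(P_1\) and the two sets \(Y_{1,L}\cup\{c_1\}\) and
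\(Q\cup V\cup\{a_1\}\). They are disjoint, connected, and pairwise
adjacent, so \(G\) has a \(K_5\) minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
From \(H\) we compute in polynomial time the graph \(G\), the maximum
independent sets \(\Is\) and \(\Ig\), and the decomposition of
Lemma~\ref{lem:width}. Lemmas~\ref{lem:forward} and~\ref{lem:backward} show
that, under either rule, this is a yes-instance exactly when \(H\) is
3-colourable.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

A gadget that excludes an arbitrary set of multiples of three can both
store a colouring and check it, and this is all that hardness at treewidth
four requires. Our filter spends a whole tail on each permitted multiple,
so \(G\) has \(O(ns^2)\) vertices. Is there an equally simple filter of
size \(O(L)\)? It would recover the quadratic size of~\cite{abbas}. In view
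of the results announced in~\cite{small}, we also ask whether a reduction
of this length can handle both rules at treewidth three.

\section*{Use of AI}

The proof was found and written up by an AI model. It does not rely on any
computation, and it has not been formally verified.

\begin{thebibliography}{9}

\bibitem{abbas}
H.~Abbas, H.~Hamieh, A.~E. Mouawad, and A.~Slim.
Independent set reconfiguration is hard at treewidth four.
arXiv:2611.20205, 2026.

\bibitem{cereceda}
L.~Cereceda, J.~van den Heuvel, and M.~Johnson.
Finding paths between 3-colorings.
\emph{Journal of Graph Theory}, 67(1):69--82, 2011.

\bibitem{demaine}
E.~D. Demaine, M.~L. Demaine, E.~Fox-Epstein, D.~A. Hoang, T.~Ito, H.~Ono,
Y.~Otachi, R.~Uehara, and T.~Yamada.
Linear-time algorithm for sliding tokens on trees.
\emph{Theoretical Computer Science}, 600:132--142, 2015.

\bibitem{gjs}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer.
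Some simplified NP-complete graph problems.
\emph{Theoretical Computer Science}, 1(3):237--267, 1976.

\bibitem{johnson}
M.~Johnson, D.~Kratsch, S.~Kratsch, V.~Patel, and D.~Paulusma.
Finding shortest paths between graph colourings.
\emph{Algorithmica}, 75(2):295--321, 2016.

\bibitem{kaminski}
M.~Kami\'nski, P.~Medvedev, and M.~Milani\v{c}.
Complexity of independent set reconfigurability problems.
\emph{Theoretical Computer Science}, 439:9--15, 2012.

\bibitem{mobile}
A.~E. Mouawad and S.~Siebertz.
Mobile constraint logic and token sliding on outerplanar graphs.
arXiv:2612.37995, 2026.

\bibitem{small}
Token sliding and jumping on graphs of small treewidth: Of hardness and
tractability.
Preprint, arXiv:2612.35252, 2026.

\bibitem{wrochna}
M.~Wrochna.
Reconfiguration in bounded bandwidth and tree-depth.
\emph{Journal of Computer and System Sciences}, 93:1--10, 2018.

\end{thebibliography}
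\end{document}
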